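\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Coarsening of a Dilute Two-Dimensional Vortex Gas:\\ Proving the Existence of a Dynamical Scaling Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
After a quench, the vortices of a two-dimensional superfluid annihilate, and correlations are expected to keep their shape while their length grows as $t^{1/z}$. For the dissipative point vortex model, the times at which this happens have so far been inferred from simulations. Here we prove that a scaling region exists for the full many-vortex dynamics, started from a dilute thermal gas at any inverse temperature $\beta>2$. The error bounds do not depend on the size of the box. The correlation function of the fluid speed, divided by the vortex density, collapses onto an explicit curve with $z=2$, independently of the dissipation and the initial temperature. Two standard estimates of $z$ fail in the same region. The vortex number gives $4/(\beta-2)$, and the radius at which the normalised correlation function equals $0.1$ gives $20/9$.
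\end{abstract}

\section{Introduction}\label{sec:intro}

Dynamical scaling is sought in many systems that order after a quench, from magnets \cite{Bray} to atomic Bose gases \cite{Groszek,Karl}. The hypothesis is that the correlation function depends on separation $r$ and time $t$ only through $r/L_c(t)$, where
\begin{equation}
L_c(t)\sim t^{1/z}.
\end{equation}
A measurement of the dynamical critical exponent $z$ is meaningful only at times when the hypothesis holds. These times form the scaling region.

Tattersall, Baggaley and Billam \cite{T23} looked for this region in simulations of the dissipative point vortex model (PVM). They normalised the correlation function of the fluid speed to one at $r=0$ and took $L_c$ to be the radius at which it equals $0.1$. They then discarded the times whose rescaled curves were outliers in Mahalanobis distance. The remaining data gave values of $z$ near two, with some dependence on dissipation. A test of this kind cannot bound the error of a collapse. The Mahalanobis distance is affine invariant, so multiplying every deviation from a common curve by the same non-zero factor leaves the selected region unchanged.

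A later study by the same authors \cite{T25} lowered the initial energy until the vortices were bound into dipoles. It compared the PVM with a Fokker--Planck equation for dipole lengths \cite{CW}, which Forrester, Chu and Williams had solved exactly \cite{FCW}. If dipoles of length $r$ initially have weight $r^{-\beta}$, that solution gives a vortex density proportional to $t^{1-\beta/2}$. Taking the area per vortex to scale as $L_c^2$ then predicts $z=4/(\beta-2)$, and the simulations showed a crossover to exponents that depend on the initial conditions. The Fokker--Planck description assumes that dipoles evolve independently. Rigorous work has established pairing in equilibrium \cite{BS}, and well-posedness and mean-field limits for charges with noise \cite{MPS,MT}. We know of no proof of dynamical scaling for the PVM.

In this paper we give such a proof for dilute thermal initial conditions, using the equations of motion and the annihilation rule of \cite{T23}. Let $\gamma$ be the dissipation, $\rho$ the initial density of dipoles, and $\Gamma$ the covariance of the fluid speed. Theorem~\ref{thm} shows that
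\begin{equation}\label{eq:summary}
\Gamma(r,t)\simeq\rho\,\ell^{2-\beta}F_\beta(r/\ell),\qquad \ell=(1+4\gamma t)^{1/2},
\end{equation}
where $\rho\ell^{2-\beta}$ is the surviving density and $F_\beta$ is an explicit integral. This holds from $\gamma t\gg1$ up to a positive power of $1/\rho$, in arbitrarily large boxes. It confirms the decay law of \cite{FCW} from the many-vortex equations. It also shows that this law does not give the growth of the correlation length, which has $z=2$ for every $\beta>2$.

There are two obstacles. The field of a dipole is not integrable at large distances, so the effects of other dipoles cannot be added in absolute value. In addition, a large box always contains crowded regions, where the motion is not perturbative and an annihilation can raise the energy. We bound the energy injected in this way without following the motion in those regions.

Section~\ref{sec:model} sets out the model and the properties of the initial conditions. Section~\ref{sec:dyn} controls the dynamics. Section~\ref{sec:scaling} establishes the scaling region and compares three ways of measuring $z$, and Section~\ref{sec:conc} discusses the scope of the result.

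\section{The Point Vortex Model and Its Initial Conditions}\label{sec:model}

\subsection{Dissipative Dynamics in a Periodic Box}

We use healing length units, in which a vortex induces a speed $1/r$. The box is a periodic square of side $L$ and area $A=L^2$, and $|x|$ denotes periodic distance. Let $g$ be the periodic Green function \cite{WM}, with $\Delta g=2\pi(\delta-1/A)$ and $g(x)-\ln|x|\to0$ at the origin. Away from its singularities, $g$ is locally a harmonic function minus $\pi|x|^2/2A$. By scaling,
\[
|g-\ln|x||\le C|x|^2/A,\qquad |\nabla g-x/|x|^2|\le C/L,\qquad |\nabla^kg|\le C|x|^{-k}\quad(k=1,2,3).
\]

The vortices have positions $x_i$ and signs $\kappa_i=\pm1$, with $\sum_i\kappa_i=0$. Define
\[
H=-\sum_{i<j}\kappa_i\kappa_j\,g(x_i-x_j),\qquad \E_i=\sum_{j\ne i}\kappa_j\nabla g(x_i-x_j).
\]
If $J$ is rotation by a right angle, the fluid velocity at vortex $i$ is $J\E_i$. Put $\tau=\gamma t$ and $\alpha=1/\gamma$. The dissipative PVM \cite{Billam,T23} is then
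\begin{equation}\label{eq:motion}
\dot x_i=(\kappa_i+\alpha J)\E_i,\qquad \dot H=-\sum_i|\E_i|^2,
\end{equation}
where dots denote $d/d\tau$. The purely dissipative case $\gamma=\infty$ means $\alpha=0$ and $\tau=t$.

Two vortices of opposite sign are removed when their distance reaches $1$. Simultaneous contacts are processed in any fixed order. Between removals $H$ decreases and opposite signs stay apart, so like signs cannot collide. The motion therefore exists for all time. We write $N(\tau)$ for the number of vortices and $N=N(0)$.

\subsection{Separating the Energy of Isolated Dipoles}

We use Onsager's device of spreading charges over discs \cite{Onsager}. A \emph{core} is a vortex spread uniformly over a disc of radius $1/2$, and $\chi$ is its density. Let $\E^{(d)}$ be the planar field of two opposite cores at distance $d\ge1$. With $\|\cdot\|$ the $L^2$ norm,
\begin{equation}\label{eq:dipole}
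\|\E^{(d)}\|^2=4\pi(\ln d+c_0),\qquad c_0=\ln2+\tfrac14 .
\end{equation}

\begin{lemma}\label{lem:energy}
Spread vortex $i$ uniformly over a disc of radius $\eta_i\le L/10$, with no overlap between discs of opposite sign. Let $\E$ be the resulting field and $W=\|\E\|^2/4\pi$.
\begin{enumerate}
\item We have $H\ge W+\frac12\sum_i(\ln\eta_i-\frac14)$, with equality if no discs overlap.
\item Suppose that each of some disjoint discs $B_i$, of radius $\varrho\le L/10$, contains two opposite cores at distance $r_i$ within $\varrho/2$ of its centre, and no other charge. Then there are fields $\bu_i$ supported in $B_i$ such that
\begin{gather*}
\|\E\|^2=\sum_i\|\bu_i\|^2+\Big\|\E-\sum_i\bu_i\Big\|^2,\\
\|\E^{(r_i)}-\bu_i\|^2=\|\E^{(r_i)}\|^2-\|\bu_i\|^2\le Cr_i^2/\varrho^2 .
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
Integration by parts gives $W=-\frac12\sum_{i,j}\kappa_i\kappa_j\bar g_{ij}$, where $\bar g_{ij}$ is $g$ averaged over discs $i$ and $j$. For disjoint discs, the mean value property gives
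\[
\bar g_{ij}=g(x_i-x_j)-\pi(\eta_i^2+\eta_j^2)/4A .
\]
For overlapping discs the equality becomes $\ge$, since the logarithm is subharmonic. Also $\bar g_{ii}=\ln\eta_i-\frac14-\pi\eta_i^2/2A$. The terms in $1/A$ cancel by neutrality, which proves the first part.

Let $\bu_i$ be the gradient of the potential of the two cores with zero boundary values on $\partial B_i$. Both $\E-\bu_i$ and $\E^{(r_i)}-\bu_i$ are divergence free in $B_i$, and hence orthogonal to $\bu_i$. This gives the two identities. If $x,y$ are the complex positions of the cores relative to the centre, the method of images gives
\[
\frac{\|\bu_i\|^2}{4\pi}=\ln r_i+c_0+\frac12\ln\Big(1-\frac{\varrho^2r_i^2}{|\varrho^2-x\bar y|^2}\Big).
\]
The bound follows because $|x|,|y|\le\varrho/2$.
\end{proof}

From now on $\E$ and $W$ refer to cores, unless stated otherwise. The first part gives, at all times,
\begin{equation}\label{eq:WH}
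0\le W(\tau)\le H(\tau)+c_0N(\tau)/2 .
\end{equation}

\subsection{Thermal Initial Conditions}

The initial state is the neutral grand canonical gas with all distances greater than $1$. A configuration of $n$ vortices of each sign has weight $\zeta^{2n}e^{-\beta H}/(n!)^2$. We write $\Xi$ for the partition function and $\langle\cdot\rangle$ for the ensemble average. We fix $\beta>2$, take the fugacity $\zeta$ small, and allow any $L\ge\zeta^{-2}$. Set
\[
\rho=\frac{2\pi\zeta^2}{\beta-2},\qquad n_0=\rho A,\qquad \PP(ds)=(\beta-2)s^{1-\beta}\,ds\quad(s>1).
\]

The proof uses three lengths, $r_*\ll R\ll D\ll L$. With $\lambda=3\ln(1/\zeta)$ and $b=1+\frac12\min(\beta,3)$, they are
\[
r_*=\zeta^{-1/8},\qquad R=(\lambda/\zeta)^{1/2},\qquad D=\zeta^{-6/(4+b)} .
\]
Note that $2<b<\beta$ and $b\le5/2$. We follow the motion up to $T=\zeta^{-\nu}$, assume $\alpha\le\zeta^{-\nu}$, and put $\Theta=(1+\alpha^2)T$. The exponent $\nu\le1/20$ will be chosen last. The symbol $\eps$ stands for any bound $C\Theta^C\zeta^\delta$. Here and below $C$ and $\delta$ are positive constants depending only on $\beta$, which may change from line to line.

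Join two vortices if they start within distance $D$, and call the connected components \emph{clusters}. An \emph{isolated dipole} is a cluster of two opposite vortices at distance at most $r_*$. We label it by its positive vortex $i$ and write $i'$ for the partner and $r_i$ for the length. Let $\cD$ be the set of isolated dipoles, let $N_b$ count all other vortices, and put
\[
X=H(0)-\sum_{i\in\cD}\ln r_i .
\]

The next lemma is a hard-core, grand canonical counterpart of the pairing theorem of Boursier and Serfaty \cite{BS}. Like theirs, its proof uses the nearest-neighbour method of Gunson and Panta \cite{GP}.

\begin{lemma}\label{lem:static}
We have $\langle N_b+|X|\rangle\le\eps n_0$. For every measurable $f$ with $|f(s)|\le1+\ln s$,
\[
\Big\langle\Big|\sum_{i\in\cD}f(r_i)-n_0\int f\,d\PP\Big|\Big\rangle\le\eps n_0 .
\]
\end{lemma}

\begin{proof}
\emph{Lower bound on $\Xi$.} Tile the box with squares of side $D'\in[D,2D]$. Allow each square to be empty or to hold one dipole of length below $r_*$, with its midpoint at least $r_*$ from the edges. The total weight of a single dipole in a square is $\rho D'^2(1+O(\zeta^\delta))$, which is $O(\zeta^\delta)$. Reversing one dipole changes the sign of its interaction with the others, so these interactions have mean zero. Jensen's inequality gives
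\begin{equation}\label{eq:Xilow}
\ln\Xi\ge n_0(1-C\zeta^\delta).
\end{equation}

\emph{Lower bound on $H$.} For a vortex $j$ outside the isolated dipoles, let $s_j$ be the smaller of $D$ and its distance to the nearest vortex of opposite sign. Apply Lemma~\ref{lem:energy} with $\eta_j=s_j/2$ for these vortices. Use cores, and discs $B_i$ of radius $D/4$, for the isolated dipoles. The result is
\[
X':=X+C|\cD|r_*^2/D^2+CN_b\ \ge\ \tfrac12\sum_j\ln s_j\ \ge\ 0 .
\]
For $|f|\le1$, put $\Phi=(\beta-b)X'+N_b+\sum_{\cD}f(r_i)$. Then
\[
e^{-\beta H+\Phi}\le\prod_{i\in\cD}r_i^{-\beta}e^{f(r_i)+Cr_*^2/D^2}\prod_jCs_j^{-b/2}.
\]
The right side factorises over clusters. Dropping neutrality and the constraints between clusters, we bound $\ln(\Xi\langle e^\Phi\rangle)$ by the total weight of a single cluster. Isolated dipoles contribute at most $n_0(1+C\zeta^\delta)\int e^f d\PP$.

\emph{The other clusters.} In a cluster of $k$ vortices, draw an arrow from each vortex with $s_j<D$ to its nearest opposite neighbour. Almost surely all distances are distinct, so the only cycles are double arrows. The arrows therefore form a forest. Complete it to a spanning tree with edges of length at most $D$.

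Suppose there are $m$ double arrows, $m_1$ single arrows, and $m_0=k-2m-m_1$ vortices with no outgoing arrow. There are then $m+m_0-1$ added edges. Integrating over edge vectors gives the following factors:
\begin{itemize}
\item $\int_{|x|>1}|x|^{-b}d^2x\le C$ for each double arrow;
\item $\int_{|x|<D}|x|^{-b/2}d^2x\le CD^{2-b/2}$ for each single arrow;
\item $\pi D^2$ for each added edge.
\end{itemize}
Each vortex without an arrow carries $D^{-b/2}$. By Cayley's formula there are at most $C^kk!$ trees with signs and arrows. The weight for given $k$ and $m$ is thus at most
\[
AC^kD^{-2}\,p^m\,q^{k-2m},\qquad p=\zeta^2D^2,\quad q=\zeta D^{2-b/2}.
\]
Our choice of $D$ gives $q=p^2$ and $p=\zeta^{(2b-4)/(4+b)}$. All terms except $(k,m)=(2,1)$ therefore sum to at most $CA\zeta^2p$. The excepted term is a dipole longer than $r_*$, with weight at most $CA\zeta^2r_*^{2-b}$.

\emph{Conclusion.} Combining these bounds with \eqref{eq:Xilow},
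\[
\ln\langle e^\Phi\rangle\le n_0\int(e^f-1)\,d\PP+Cn_0\zeta^\delta .
\]
For $f=0$, Jensen's inequality gives $\langle X'+N_b\rangle\le Cn_0\zeta^\delta$. Next replace $f$ by $\pm\zeta^{\delta/2}f$, and use $X',N_b\ge0$ and $e^{|y|}\le e^y+e^{-y}$. Since $n_0\ge\zeta^{-2}/C$, Jensen's inequality gives the second claim for $|f|\le1$. For general $f$, truncate at $r_*$ and divide by $1+\ln r_*$. Finally, $f=1$ gives $\langle|\cD|\rangle\le Cn_0$, so the bound on $X'$ implies the bound on $X$.
\end{proof}

In particular $\langle N+W(0)\rangle\le Cn_0$. We also need to know that crowded regions are rare. Given a constant $C_1$, let $M_i\ge0$ be the least number such that, for every $s\ge R$, at most $C_1\zeta s^2+M_i$ vortices start within distance $s$ of vortex $i$. Put $M=\sum_iM_i$.

\begin{lemma}\label{lem:crowd}
If $C_1$ is large enough, then $\langle M\rangle\le\eps n_0$.
\end{lemma}

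\begin{proof}
We use the sine-Gordon transformation \cite{Frohlich}. Let $\phi$ be a centred Gaussian field, with covariance $-\beta g*\chi*\chi$ less its spatial mean, plus an independent uniform angle. The average $\mathbb{E}\exp(\mathrm{i}\sum_j\kappa_j\phi(x_j))$ equals $e^{-\beta W}$ for neutral configurations and vanishes otherwise. Initially $H=W-c_0N/2$. Summing over signs, the number $N_B$ of vortices in a set $B$ therefore satisfies
\[
\Xi\langle e^{N_B}\rangle=\mathbb{E}\,Z(we^{1_B}),\qquad \Xi=\mathbb{E}\,Z(w),\qquad w=2\zeta e^{\beta c_0/2}\cos\phi .
\]
Here $Z(w)$ is the partition function of hard discs of diameter $1$ with position-dependent activity $w$.

The cluster expansion \cite{Ueltschi} shows that, for complex activities with $\sup|w|\le1/(e\pi)$, $Z(w)\ne0$ and $|\delta\ln Z/\delta w(x)|\le e$. For small real $w$ we thus have $Z(w)>0$ and $Z(we^{1_B})\le e^{C\zeta|B|}Z(w)$. Hence $\langle e^{N_B}\rangle\le e^{C\zeta|B|}$.

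For each $s=2^kR\le2L$ with $k\ge0$, cover the box by $CA/s^2$ discs of radius $s$. Let $B$ run over the concentric discs of radius $2s$. Then
\[
M\le\sum_k\sum_BN_B^2\,1[N_B\ge C_1\zeta s^2/4].
\]
For large $C_1$ each term has mean at most $Ce^{-\zeta s^2}=Ce^{-4^k\lambda}$. It follows that $\langle M\rangle\le CA\zeta^3$.
\end{proof}

\section{Controlling the Many-Vortex Dynamics}\label{sec:dyn}

\subsection{The Field of Distant Vortices}

Let $a_i$ be the initial positions. When a positive vortex $i$ is removed with a negative one, we move it onto its partner and leave both there, so that their fields cancel. Let $\bd_i$ be their unit separation vector just before removal. Let $\bd_i(\tau)$ equal $\bd_i$ after removal, and zero before removal or if $i$ is negative. Thus
\[
x_i(\tau)=a_i+\int_0^\tau\dot x_i\,d\tau'-\bd_i(\tau).
\]

Define
\[
\Lambda_i=1+\int_0^T|\dot x_i|\,d\tau,\qquad Y=\int_0^T\sum_i|\E_i|^2d\tau,\qquad Q=N+W(0)+\Theta Y,
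\]
where $Y$, the dissipated energy, involves only vortices not yet removed. It is finite because there are finitely many removals. As in the theory of coarsening rates \cite{KO}, dissipation controls transport. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:transport}
\sum_i\Lambda_i^2\le2Q,\qquad \int_0^T\Big(\sum_i|\dot x_i|^2\Big)^{1/2}d\tau\le Q^{1/2}.
\end{equation}

Let $\omega$ be a fixed smooth radial probability density, rescaled to have support of radius $R/2$, and put $K=\nabla g*\chi*\omega$. Then $K=\nabla g$ for $|x|\ge R$, and $|\nabla^kK|\le C(R+|x|)^{-1-k}$ for $k=0,1,2$. Define the smoothed field, and an operator on lists of vectors, by
\[
\E_R(y,\tau)=\sum_j\kappa_jK(y-x_j(\tau)),\qquad (\cT w)_l=\sum_j\nabla K(a_l-a_j)\,w_j .
\]

\begin{lemma}\label{lem:far}
There are numbers $e_l$ such that
\[
|\E_R(y,\tau)-(\cT\bd(\tau))_l|\le e_l\qquad\text{for }\tau\le T,\ |y-a_l|\le\Lambda_l .
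\]
For each $\tau$, the sum of $e_l+|(\cT\bd(\tau))_l|$ over members of isolated dipoles is at most $CQ/R$. Its sum over all vortices is at most $CQ/R+C\sqrt{N_bQ}$.
\end{lemma}

\begin{proof}
Expand each $K(y-x_j)$ to first order about $a_{lj}=a_l-a_j$. Let $\mathcal R_{lj}$ be the largest remainder for displacements up to $\Lambda_l+\Lambda_j$. The first claim holds with
\[
e_l=|\E_R(a_l,0)|+\Lambda_l|\nabla\E_R(a_l,0)|+\int_0^T|(\cT(\kappa\dot x))_l|\,d\tau+\sum_j\mathcal R_{lj}.
\]

Consider the remainders first. If $\Lambda_l+\Lambda_j\le(R+|a_{lj}|)/2$, then
\[
\mathcal R_{lj}\le C(\Lambda_l+\Lambda_j)^2(R+|a_{lj}|)^{-3}.
\]
Otherwise $\mathcal R_{lj}\le C/R+C(\Lambda_l+\Lambda_j)(R+|a_{lj}|)^{-2}$. These bounds are symmetric, so we may assume $\Lambda_j\le\Lambda_l$. The $a_j$ are more than $1$ apart, so the first case sums over $j$ to at most $C\Lambda_l^2/R$. The second case requires $|a_{lj}|\le4\Lambda_l$ and $4\Lambda_l\ge R$. It sums to at most
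\[
C\Lambda_l^2/R+C\Lambda_l\ln(1+4\Lambda_l/R)\le C\Lambda_l^2/R .
\]
By \eqref{eq:transport}, $\sum_{l,j}\mathcal R_{lj}\le CQ/R$.

Next, for any $\Psi\in L^2$ we have $|\omega*\Psi|^2\le\omega*|\Psi|^2$. The function $\sum_l\omega(a_l-\cdot)$ is at most $C$. If the sum is restricted to isolated dipoles, it is at most $C/R^2$. Therefore
\begin{equation}\label{eq:rows}
\sum_{l\text{ in isolated dipoles}}|\omega*\Psi(a_l)|\le\frac{C\sqrt N}{R}\|\Psi\|,\qquad
\sum_{\text{other }l}|\omega*\Psi(a_l)|\le C\sqrt{N_b}\,\|\Psi\| .
\end{equation}
The same argument with $\nabla\omega$ gives $\sum_l|\nabla\omega*\Psi(a_l)|^2\le C\|\Psi\|^2/R^2$.

Now $\E_R(\cdot,0)=\omega*\E(\cdot,0)$ and $\|\E(\cdot,0)\|^2\le4\pi Q$. This controls the first two terms of $e_l$, with \eqref{eq:transport} used for the second. Also $(\cT w)_l=\omega*\Psi(a_l)$, where $\Psi=\nabla^2g*\sum_jw_j\chi(\cdot-a_j)$. The Fourier multiplier of $\nabla^2g$ is bounded and the initial cores are disjoint, so $\|\Psi\|^2\le C\sum_j|w_j|^2$. Apply \eqref{eq:rows} with $w=\kappa\dot x$ and with $w=\bd(\tau)$, and use \eqref{eq:transport} again.
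\end{proof}

\subsection{The Energy Injected by Annihilation}

Let $m_l$ count the vortices $j$ with $2R<|a_{lj}|\le2(\Lambda_l+\Lambda_j)$. These start far from $l$ but might come close to it. Assigning each such pair to the member with larger $\Lambda$ gives
\begin{equation}\label{eq:m}
\sum_lm_l\le2\sum_l(16C_1\zeta\Lambda_l^2+M_l)\le CQ/R+2M .
\end{equation}
When a positive vortex $i$ is removed with $i'$, let $c_i$ count the vortices other than $i$ and $i'$ that start within $2R$ of $a_i$. Then $c_i\le C\lambda+M_i$, and $c_i=0$ if $(i,i')$ was an isolated dipole. Let $\Pi(\tau)$ be the sum of the jumps of $H$ up to time $\tau$.

\begin{lemma}\label{lem:pump}
For $\tau\le T$,
\begin{equation}\label{eq:pump}
\Pi(\tau)\le C\Big(\sum_{i\text{ removed}}c_i+M+Q/R+\sqrt{N_bQ}\Big).
\end{equation}
Moreover $\langle Q\rangle\le C\Theta^2\lambda n_0$.
\end{lemma}

\begin{proof}
The jump at the removal of $(i,i')$ is
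\[
\Delta_i=-g(\bd_i)+\sum_j\kappa_j\big[g(x_i-x_j)-g(x_{i'}-x_j)\big],
\]
where $j$ runs over the other vortices present, and $|g(\bd_i)|\le C/A$. Each term is at most $C$. Indeed, if $\kappa_j=1$ then $|x_{i'}-x_j|\ge1$, so $|x_i-x_j|\le2|x_{i'}-x_j|$. The case $\kappa_j=-1$ is symmetric.

A vortex not counted in $c_i$ or $m_i$ lies more than $R$ from the segment joining $x_{i'}$ to $x_i$. Its term is therefore the line integral of $\kappa_jK(\cdot-x_j)$ along that segment. For any vortex, including $i$ and $i'$, this line integral is $O(1/R)$. Lemma~\ref{lem:far} now gives
\[
\Delta_i\le C(c_i+m_i+1/R)+e_i+\bd_i\cdot(\cT\bd^{<i})_i ,
\]
where $\bd^{<i}$ contains only the earlier removals.

The matrix $\nabla K$ is symmetric and even. Hence the order of the removals drops out of the sum of the last terms:
\[
\sum_i\bd_i\cdot(\cT\bd^{<i})_i=\frac12\sum_i\bd_i\cdot(\cT\bd(\tau))_i-\frac12\sum_i\bd_i\cdot\nabla K(0)\bd_i .
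\]
All three sums run over removals up to time $\tau$. The last is $O(N/R^2)$, and Lemma~\ref{lem:far} bounds the middle one. With \eqref{eq:m}, this proves \eqref{eq:pump}.

By \eqref{eq:motion} and \eqref{eq:WH}, $Y=H(0)-H(T)+\Pi(T)\le W(0)+\Pi(T)$. Therefore
\[
Q\le C\Theta\big(W(0)+\lambda N+M+Q/R+\sqrt{NQ}\big).
\]
Since $\Theta/R$ is small, the terms containing $Q$ can be absorbed on the left. This gives $Q\le C\Theta^2(W(0)+\lambda N+M)$. Take averages and use Lemmas~\ref{lem:static} and \ref{lem:crowd}.
\end{proof}

\subsection{Following the Dipoles}

Call an isolated dipole \emph{regular} if both of its members $l$ satisfy
\[
m_l=0,\qquad \Lambda_l\le R/8,\qquad \int_0^T\big(e_l+|(\cT\bd(\tau))_l|\big)\,d\tau\le R^{-1/2}.
\]
Let $N_{\rm irr}$ count the vortices outside regular dipoles. By \eqref{eq:transport}, \eqref{eq:m} and Lemma~\ref{lem:far},
\[
N_{\rm irr}\le N_b+CM+CTQR^{-1/2}.
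\]
In \eqref{eq:pump} we have $\sum c_i\le C\lambda N_{\rm irr}+M$, because a regular dipole stays more than $D/2$ from every other vortex. Lemmas~\ref{lem:static}, \ref{lem:crowd} and \ref{lem:pump} then give
\begin{equation}\label{eq:irr}
\langle N_{\rm irr}\rangle\le\eps n_0,\qquad \langle\max(\Pi(\tau),0)\rangle\le\eps n_0 .
\end{equation}

Let $B_i$ be the disc of radius $R$ about $a_i$. For the regular dipoles present at time $\tau$, these discs satisfy the conditions of Lemma~\ref{lem:energy}. Let $\bu_i$ be the corresponding fields, and put $\E_{\rm rem}=\E-\sum_i\bu_i$.

\begin{lemma}\label{lem:regular}
Until its removal, and for $\tau\le T$, a regular dipole has length $r_i(\tau)\le2r_*$, and
\begin{equation}\label{eq:shrink}
|r_i(\tau)^2-r_i(0)^2+4\tau|\le\sigma,\qquad \sigma=C\Theta\zeta^{1/8}.
\end{equation}
At each time $\tau\le T$ we have $\langle\|\E_{\rm rem}\|^2\rangle\le\eps n_0$.
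\end{lemma}

\begin{proof}
Put $\br=x_i-x_{i'}$. At either member $l$, the field of all vortices outside the dipole is $\E_R(x_l,\tau)+O(1/R)$. Hence $\E_l=-\br/|\br|^2+\mathbf f_l$. The quantity $f=|\mathbf f_i|+|\mathbf f_{i'}|$ satisfies $\int f\,d\tau\le CR^{-1/2}$, by Lemma~\ref{lem:far} and regularity. The equations of motion give
\[
\dot\br=-2\br/|\br|^2+\mathbf f_i+\mathbf f_{i'}+\alpha J(\mathbf f_i-\mathbf f_{i'}),
\]
so $|\dot r_i+2/r_i|\le(1+\alpha)f$. This implies $r_i\le2r_*$. Multiplying by $2r_i$ and integrating gives \eqref{eq:shrink}.

Since $r_i\ge1$, we also have
\[
|\E_i|^2+|\E_{i'}|^2\ge\frac2{r_i^2}-2f\ge-\frac{d}{d\tau}\ln r_i-(3+\alpha)f .
\]
Set $r_i=1$ after removal. Keeping only the dissipation of the regular dipoles,
\[
H(\tau)-\sum_{\rm regular}\ln r_i(\tau)\le X+\lambda N_{\rm irr}+\Pi(\tau)+\eps N .
\]
On the other hand, Lemma~\ref{lem:energy}, \eqref{eq:dipole} and \eqref{eq:WH} give
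\[
\frac{\|\E_{\rm rem}\|^2}{4\pi}\le H(\tau)-\sum_{\rm regular}\ln r_i(\tau)+CN_{\rm irr}+CNr_*^2/R^2 .
\]
Combine these two inequalities with \eqref{eq:irr} and Lemma~\ref{lem:static}.
\end{proof}

Thus the vortices outside regular dipoles are few and also carry little of the energy. The second fact is what gives access to the correlation function.

\section{Determining the Scaling Region}\label{sec:scaling}

\subsection{Constructing the Correlation Function and Its Scaling Form}

The speed of the fluid is $v=|\E|$, with the vorticity spread over cores so that $v$ has finite variance. Its correlation function is
\[
\Gamma(r,\tau)=\overline{v(x)v(x+y)}-\bar v^{\,2},
\]
where the bar averages over $x$ in the box and over the circle $|y|=r$.

A point dipole of unit length along $\hat e$ has speed $V(x)=1/(|x||x-\hat e|)$. Define
\begin{align}
k_0(s)&=\operatorname*{avg}_{|y|=s}\int_{\mathbb R^2}V(x)V(x+y)\,d^2x,\nonumber\\
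F_\beta(s)&=(\beta-2)\int_0^\infty k_0(s/w)\,\frac{w\,dw}{(1+w^2)^{\beta/2}} .\label{eq:F}
\end{align}
Write $\ln_+=\max(\ln,0)$. We will need the estimates
\begin{equation}\label{eq:Fprop}
k_0(s),\ F_\beta(s)=4\pi\ln_+(1/s)+O(1),\qquad k_0(s),\ F_\beta(s)\to0\quad(s\to\infty).
\end{equation}
To see them, write $V$ as two copies of $|x|^{-1}1[|x|<1/4]$, centred at $0$ and $\hat e$, plus a bounded function that is $O(|x|^{-2})$. Each singular piece has a compactly supported autocorrelation equal to $2\pi\ln_+(1/|y|)+O(1)$. Their cross-correlation has logarithmic singularities at $\pm\hat e$, and its circular averages are bounded. All other terms are bounded and vanish at infinity. This gives the claims for $k_0$. They pass to $F_\beta$ because the weight in \eqref{eq:F} is a probability density under which $|\ln w|$ is integrable.

\begin{theorem}\label{thm}
For every $\beta>2$ there are positive constants $\nu$, $\zeta_0$ and $C$ with the following property. Let $\zeta<\zeta_0$, $L\ge\zeta^{-2}$, $\zeta^\nu\le\gamma\le\infty$ and $0\le\tau\le\zeta^{-\nu}$. Put
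\[
\ell=(1+4\tau)^{1/2},\qquad \rho_\tau=\rho\,\ell^{2-\beta}.
\]
Then
\begin{equation}\label{eq:number}
\Big\langle\Big|\frac{N(\tau)}{2A\rho_\tau}-1\Big|\Big\rangle\le C\zeta^\nu ,
\end{equation}
and, for $2\le r\le\zeta^{-1/2}$,
\begin{equation}\label{eq:collapse}
\Big\langle\Big|\frac{\Gamma(r,\tau)}{\rho_\tau}-F_\beta\Big(\frac r\ell\Big)\Big|\Big\rangle\le C\Big(\zeta^\nu+\frac{\ln r}{r}+\frac{\ln2\ell}{\ell^2}\Big).
\end{equation}
\end{theorem}

At fixed $r/\ell$ the error is $O(\zeta^\nu+\ell^{-1}\ln\ell)$. The scaling region therefore contains $1\ll\gamma t\le\zeta^{-\nu}$, and spans an unbounded number of decades as the gas becomes dilute. The averages are taken outside the absolute values, so the collapse also holds for a typical single realisation.

\subsection{Proving the Collapse}

\begin{proof}[Proof of Theorem~\ref{thm}]
We proceed in four steps.
\begin{enumerate}
\item \emph{Count the survivors.} By \eqref{eq:shrink}, a regular dipole is present at time $\tau$ if $r_i(0)^2>\ell^2+\sigma$, and absent if $r_i(0)^2<\ell^2-\sigma$. The range in between has $\PP$-measure at most $C\sigma$, while $\PP(s>\ell)=\ell^{2-\beta}$. Lemma~\ref{lem:static} and \eqref{eq:irr} give
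\begin{equation}\label{eq:count}
\langle|N(\tau)-2A\rho_\tau|\rangle\le\eps n_0 .
\end{equation}

\item \emph{Reduce $\Gamma$ to a sum over dipoles.} Let $U=\sum_i|\bu_i|$, summed over the regular dipoles present. The supports are disjoint, so $\|v-U\|\le\|\E_{\rm rem}\|$ and $\|U\|^2\le C\lambda N$. The discs $B_i$ cover a fraction at most $CR^2/D^2$ of the box. Hence
\[
A\bar v^{\,2}\le2\|\E_{\rm rem}\|^2+C\lambda NR^2/D^2 .
\]
Define
\[
k(r,d)=\operatorname*{avg}_{|y|=r}\int_{\mathbb R^2}|\E^{(d)}(x)||\E^{(d)}(x+y)|\,d^2x .
\]
For $r\le\zeta^{-1/2}$, a translate of one disc $B_i$ by a distance $r$ meets no other. Lemma~\ref{lem:energy} and the Cauchy--Schwarz inequality then give
\[
\Big|A\Gamma-\sum_ik(r,r_i(\tau))\Big|\le2\|U\|\|\E_{\rm rem}\|+3\|\E_{\rm rem}\|^2+\eps N .
\]
By Lemma~\ref{lem:regular}, the right side has mean at most $\eps n_0$.

\item \emph{Average over the initial lengths.} The gradient of the field of one core lies in $L^2$, so $\|\E^{(d)}-\E^{(d')}\|\le C|d-d'|$. Thus $k(r,\cdot)$ has Lipschitz constant $C\sqrt\lambda$ on $[1,2r_*]$. Also $k(r,d)\le4\pi(\ln d+c_0)$. Using \eqref{eq:shrink}, we replace $r_i(\tau)$ by $(r_i(0)^2-4\tau)^{1/2}$, treat the borderline dipoles as in step 1, and apply Lemma~\ref{lem:static}. The result is
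\[
\langle|\Gamma-\rho_\tau\Gamma_0|\rangle\le\eps\rho,\qquad
\Gamma_0(r,\tau)=\frac{\beta-2}{\ell^2}\int_1^\infty k(r,s)\Big(1+\frac{s^2-1}{\ell^2}\Big)^{-\beta/2}s\,ds .
\]
We now fix $\nu$. Since $\Theta\le2\zeta^{-3\nu}$ and $\rho/\rho_\tau\le C\zeta^{-\beta\nu/2}$, a small enough $\nu$ gives $\eps\rho/\rho_\tau\le C\zeta^\nu$. Then \eqref{eq:count} proves \eqref{eq:number}, and
\begin{equation}\label{eq:Gamma0}
\langle|\Gamma/\rho_\tau-\Gamma_0|\rangle\le C\zeta^\nu\qquad(0\le r\le\zeta^{-1/2}).
\end{equation}

\item \emph{Remove the core scale.} A point dipole of length $d$ has correlation $k_0(r/d)$. Its speed differs from $|\E^{(d)}|$ only inside the cores, by at most the inverse distance to the core centre. Both speeds are bounded by the sum of the inverse distances to the two centres. For any point $x_0$,
\[
\int_{|x|<1/2}\frac{d^2x}{|x||x+y-x_0|}\le C\,\frac{1+\ln_+(1/|y-x_0|)}{1+|y-x_0|}.
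\]
Averaging over $|y|=r\ge2$ gives $|k(r,d)-k_0(r/d)|\le C(\ln r)/r$, uniformly in $d\ge1$.

It remains to compare the weight in $\Gamma_0$ with the weight in \eqref{eq:F}, for $w=s/\ell$. Their ratio is $1+O(\ell^{-2})$ on $s>1$, and the missing range $s<1$ has mass $O(\ell^{-2})$. By \eqref{eq:Fprop} the resulting error is at most $C\ell^{-2}\ln2\ell$. This proves \eqref{eq:collapse}.\qedhere
\end{enumerate}
\end{proof}

The simulations in \cite{T23,T25} fix the vortex number and the energy. Conditioning our ensemble on $(N,H)$ gives the microcanonical ensemble with the same hard core. By Markov's inequality, for each $r$ and $\tau$, the bounds \eqref{eq:number} and \eqref{eq:Gamma0} hold in that ensemble with error $C\zeta^{\nu/2}$, except for a set of $(N,H)$ of thermal probability at most $\zeta^{\nu/2}$. By Lemma~\ref{lem:static} the energy per dipole concentrates at $\int\ln s\,d\PP=1/(\beta-2)$. This is the large-$N$ relation found for independent dipoles in \cite{T25}.

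\subsection{Three Estimates of the Dynamical Critical Exponent}

Let $G(r,\tau)=\langle\Gamma(r,\tau)/\Gamma(0,\tau)\rangle$ be the normalised correlation function, with the ratio set to zero if no vortices remain. We write $x\asymp y$ if $x/y$ lies between two positive constants.

\begin{corollary}\label{cor}
Fix a threshold $0<\theta<1$. In the setting of Theorem~\ref{thm}, let $\zeta$ be small and $\tau$ large, in terms of $\beta$ and $\theta$. Consider radii $r\le\zeta^{-1/2}$.
\begin{enumerate}
\item The equation $\langle\Gamma(r,\tau)\rangle=\theta\langle N(\tau)\rangle/2A$ has a solution, and every solution satisfies $r\asymp\tau^{1/2}$. This gives $z=2$.
\item The equation $G(r,\tau)=\theta$ has a solution, and every solution satisfies $r\asymp\tau^{(1-\theta)/2}$. This gives $z=2/(1-\theta)$.
\item The mean vortex spacing satisfies $(A/\langle N(\tau)\rangle)^{1/2}\asymp\rho^{-1/2}\tau^{(\beta-2)/4}$. This gives $z=4/(\beta-2)$.
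\end{enumerate}
\end{corollary}

\begin{proof}
For $r\le2$ we have $0\le k(0,d)-k(r,d)\le\frac12r^2\|\nabla\E^{(d)}\|^2\le C$. Under the weight in $\Gamma_0$, the mean of $\ln s$ is $\ln\ell+O(1)$. Together with \eqref{eq:dipole}, step 4 and \eqref{eq:Fprop}, this gives
\begin{equation}\label{eq:log}
\Gamma_0(r,\tau)=4\pi\ln_+\frac{\ell}{\max(r,1)}+O(1).
\end{equation}

In the first case, \eqref{eq:number}, \eqref{eq:Gamma0} and \eqref{eq:log} force $r\ge\ell/C$. Then \eqref{eq:collapse} and the decay of $F_\beta$ bound $r/\ell$ from above.

In the second case, $|\Gamma(r,\tau)|\le\Gamma(0,\tau)$ in each realisation. So \eqref{eq:Gamma0} gives $|G-\Gamma_0(r,\tau)/\Gamma_0(0,\tau)|\le C\zeta^\nu/\Gamma_0(0,\tau)$. By \eqref{eq:log},
\begin{equation}\label{eq:G}
G(r,\tau)=\frac{\ln_+(\ell/\max(r,1))+O(1)}{\ln\ell}.
\end{equation}
Hence $G=\theta$ implies $\ln r=(1-\theta)\ln\ell+O(1)$. In both cases solutions exist by continuity. The third case is \eqref{eq:number}.
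\end{proof}

Only the first estimate measures the length on which the correlation function collapses. The second is biased because the variance of the speed contains a logarithm of the core size, as is known for randomly placed point vortices \cite{CS}. For $\theta=0.1$ it gives $z=20/9$. If $L_c$ is defined in this way, \eqref{eq:G} shows that $G(sL_c,\tau)$ tends to the constant $\theta$ for every fixed $s>0$, as $\ell$ grows within the scaling region. The rescaled curves then approach one another only by becoming flat.

The third estimate differs because a dipole gas has two lengths, the size of the dipoles and their spacing. These grow at the same rate only for $\beta=4$.

\section{Conclusions}\label{sec:conc}

We have proved that the dissipative PVM, started from a dilute thermal state, has a dynamical scaling region, with error bounds that are uniform in the size of the box. The proof gives the scaling function and the exponent $z=2$. Dissipation enters the leading behaviour only through the unit of time. The independence of dipoles assumed in the Fokker--Planck approach is here a consequence of the many-vortex dynamics, and by \eqref{eq:shrink} their lengths follow a pure drift to leading order. In this regime the correlation function should be divided by the vortex density before it is rescaled, since normalising it at $r=0$ biases $z$.

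The result has limits. The exponent $\nu$ is small and has not been optimised, and we have not located the end of the scaling region. The theorem does not cover dense or positive-energy initial states, such as the example $E^0/N_v=4$ of \cite{T23}. It also concerns the fully resolved speed field with finite cores. The simulations of \cite{T23} sample the singular field on a grid of spacing about twenty healing lengths, so Corollary~\ref{cor} does not predict their fitted exponents. Proving scaling for a gas of unbound vortices remains open.

\end{document}
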